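\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{notion}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A Toeplitz counterexample]{Toeplitz algebra, Projective plane and Elliott Conjecture with Real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An and Liu that ordered scaled total K-theory does not classify the unital, separable, nuclear ${\rm C}^*$-algebras of stable rank one and real rank zero which satisfy the UCT. Our two algebras are explicit inductive limits, built from the Toeplitz algebra and the projective plane. Their invariants agree because all unital homomorphisms from the Toeplitz algebra to a given algebra induce the same map on total K-theory. They are distinguished by one mod-$2$ class that survives in infinitely many simple quotients. The proof uses no earlier counterexample and no KK-theory, and computes no positive cone.
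\end{abstract}

\maketitle

\section*{Introduction}

Elliott \cite{Ell} classified the A$\T$ algebras of real rank zero by their ordered scaled $\K_*$-groups. Examples of Gong \cite{G} and of Dadarlat and Loring \cite{DL} showed that this invariant is too coarse for non-simple algebras once torsion is allowed. It was therefore enlarged by the K-groups with coefficients and their Bockstein operations, and with this total K-theory Dadarlat and Gong \cite{DG} classified a large class of inductive limits of real rank zero. This supported the following form of the Elliott Conjecture.

\begin{conjecture}
Separable nuclear ${\rm C}^*$-algebras of stable rank one and real rank zero are determined up to isomorphism by their total {\rm K}-theory, regarded as an ordered scaled $\Lambda$-module.
\end{conjecture}

An and Liu disproved the conjecture. Following them, call a ${\rm C}^*$-algebra $D$ K-\emph{pure} if
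$$0\to\K_j(I)\to\K_j(D)\to\K_j(D/I)\to0$$
is a pure exact sequence for every ideal $I$ of $D$ and for $j=0,1$. Our purpose is to give a simpler proof of their main result.

\begin{theorem}[An--Liu \cite{AL}]\label{main}
There are non-isomorphic unital, separable, nuclear ${\rm C}^*$-algebras $E_1$, $E_2$, of stable rank one and real rank zero and satisfying the UCT, such that
$$
(\uK(E_1),\uK(E_1)_+,[1_{E_1}])\cong(\uK(E_2),\uK(E_2)_+,[1_{E_2}])
$$
as ordered scaled $\Lambda$-modules. Neither $E_1$ nor $E_2$ is {\rm K}-pure.
\end{theorem}

In \cite{AL}, the stabilizations of the two algebras of \cite[Theorem 3.3]{DL} are embedded as ideals in larger algebras. This takes a range theorem for simple AH algebras and a classification of unital extensions, and the two positive cones are then computed case by case. The simplest earlier proof that we know is due to An, Eilers, Gong and Liu \cite[Theorem 3.4 and Example 4.3]{AEGL}. They realize the Dadarlat--Loring algebras as quotients of two limits of one-dimensional NCCW complexes whose connecting maps have the same KK-classes. Both proofs take the non-isomorphism from \cite{DL}, where it is detected by an order structure on mod-$p$ K-theory.

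We keep two ideas of \cite{AEGL}: the obstruction is placed in a quotient, and the invariants are matched at the finite stages. The simplification comes from a different building block, the pullback
$$R=C(\mathbb{RP}^2)\oplus_{C(\T)}\mathcal{T},$$
where $\mathcal{T}$ is the Toeplitz algebra. It has three advantages.
\begin{enumerate}
\item The two maps that we compare factor unitally through $\mathcal{T}$, so they agree on total K-theory automatically.
\item One of them can then be chosen to have scalar range. The non-isomorphism thus becomes a question of zero versus nonzero classes. It is settled in a few lines, without the theorem of Dadarlat and Loring and without any order structure.
\item The ideal that hides the obstruction is just the compact operators. It already has real rank zero and needs no point evaluations of its own, so the plain maps $a\mapsto\diag(a,a(x))$ suffice.
\end{enumerate}
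Apart from basic K-theory and standard permanence properties, we quote only the usual criterion for an extension to have stable rank one and real rank zero (Proposition \ref{ext}).

The individual ingredients are classical. The algebra $R$ represents the nonzero element of the group $\mathrm{Ext}(\mathbb{RP}^2)$ of Brown, Douglas and Fillmore \cite{BDF}, and extensions of real rank zero that are not K-pure appear in \cite{DL0,BD}. The diagonal maps are Goodearl's \cite{Goo}. Adding one direct summand at each stage, so as to record a map that $\K_*$ cannot see, is the method of \cite{G,DL,DE}. Our quotients $E_i/J$ below are AH examples of this kind, and we claim no novelty for them. The classification theorems for extensions in \cite{AL}, and the further fact from \cite{AEGL} that counterexamples can be ASH, are separate results which we do not reprove.

Section 1 fixes notation and, for completeness, proves two known facts about inductive limits. Section 2 contains the construction and the proof of Theorem \ref{main}.

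\section{Preliminaries}

\begin{notion}
Ideals are closed and two-sided, and $\mathcal{K}$ is the algebra of compact operators on $\ell^2$. A homomorphism and its matrix amplifications are denoted by the same letter. For unital $D$, we regard $M_k(\mathbb{C})$ as the subalgebra of \emph{scalar matrices} in $M_k(D)$.

For a unital ${\rm C}^*$-algebra, stable rank one means that every element is a limit of invertibles, and real rank zero means that every self-adjoint element is a limit of self-adjoint invertibles. In the non-unital case one passes to the unitization. Both properties are preserved by matrix algebras, direct sums and inductive limits.

The bootstrap class $\mathcal{N}$ of \cite{RS} consists of separable nuclear algebras which satisfy the UCT. It contains the separable type I algebras and is closed under matrix algebras, extensions and countable inductive limits.
\end{notion}

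\begin{notion}\label{total}
{\bf (The total K-theory)} (\cite{S}, \cite[Section 4]{DG})
For $n\geq2$, let $W_n\supset\T$ be the circle with a disk attached along $z\mapsto z^n$, and let $C_0(W_n)$ be the algebra of functions vanishing at $1\in\T$. Put
$$
\K_j(D;\Z_n)=\K_j(D\otimes C_0(W_n)),\qquad
\uK(D)=\K_*(D)\oplus\bigoplus_{n\geq2}\K_*(D;\Z_n).
$$
Like $\K_*$, these functors are additive, stable and continuous, and they have six-term exact sequences. The Bockstein operations are natural transformations between them, and make $\uK(D)$ a $\Lambda$-module. There is a natural exact sequence
\begin{equation}\label{bock}
\K_j(D)\xrightarrow{\times n}\K_j(D)\xrightarrow{\rho_n}\K_j(D;\Z_n)
\to\K_{1-j}(D)\xrightarrow{\times n}\K_{1-j}(D).
\end{equation}
In particular $\K_1(M_k(\mathbb{C});\Z_2)=0$. The map $\rho_n$ is given by Bott periodicity and the inclusion $C_0(W_n\setminus\T)\subset C_0(W_n)$, so it commutes with boundary maps.
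\end{notion}

\begin{notion}
{\bf (Dadarlat--Gong order)} (\cite[Definition 4.6]{DG})
For a projection $p\in D\otimes\mathcal{K}$, let $I_p$ be the ideal that it generates. An element $x$ belongs to $\uK(D)_+$ if there is a projection $p$ such that the $\K_0(D)$-component of $x$ is $[p]$ and $x$ lies in the image of $\uK(I_p)\to\uK(D)$. A homomorphism $\phi$ maps $I_p$ into $I_{\phi(p)}$, so $\uK(\phi)$ preserves these cones.
\end{notion}

\begin{proposition}\label{cont}
Let $D$ be the closure of the union of ${\rm C}^*$-subalgebras $D_0\subset D_1\subset\cdots$. Then $\uK(D)=\varinjlim\uK(D_n)$ as a $\Lambda$-module, and $\uK(D)_+$ is the union of the images of the cones $\uK(D_n)_+$.
\end{proposition}

\begin{proof}
It only remains to lift a given $x\in\uK(D)_+$ to some $\uK(D_m)_+$. Let $p$ be a projection as in the definition. Passing to an equivalent projection, we may assume that $p\in D_n\otimes\mathcal{K}$ for some $n$. For $m\geq n$, let $L_m$ be the ideal of $D_m\otimes\mathcal{K}$ generated by $p$. Then $I_p=\overline{\bigcup_m L_m}$, so $x$ is the image of some $y\in\uK(L_m)$. This remains true if we replace the $\K_0(L_m)$-component of $y$ by $[p]$, and then the image of $y$ in $\uK(D_m)$ is positive.
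\end{proof}

\begin{proposition}[{\cite[Proposition 4]{LR}}]\label{ext}
Let $I$ be an ideal of $D$, and suppose that $I$ and $D/I$ have stable rank one and real rank zero. If both boundary maps $\K_j(D/I)\to\K_{1-j}(I)$ vanish, then $D$ has stable rank one and real rank zero.
\end{proposition}

\begin{notion}\label{good}
{\bf (Goodearl algebras)}
Let $X$ be a compact metric space, and fix a sequence $(x_n)_{n\geq0}$ all of whose tails are dense in $X$. Let $G(X)$ be the limit of the system
$$
M_{2^n}(C(X))\to M_{2^{n+1}}(C(X)),\qquad f\mapsto\diag(f,f(x_n)).
$$
The image of $f\in M_{2^n}(C(X))$ at stage $m\geq n$ is $\diag(f,c_{n,m}(f))$. Here $c_{n,m}(f)$ is a block diagonal scalar matrix with $2^{m-1-j}$ blocks $f(x_j)$ for each $n\leq j<m$.
\end{notion}

\begin{lemma}[\cite{Goo}]\label{rank}
$G(X)$ is simple, of stable rank one and real rank zero.
\end{lemma}

\begin{proof}
Let $k=2^n$ and $f\in M_k(C(X))$. If $f\neq0$, then $c_{n,m}(f)\neq0$ for large $m$. The image of $f$ at stage $m$ then vanishes nowhere, so it is full. Every nonzero ideal of $G(X)$ contains a nonzero element of some stage, and hence $G(X)$ is simple.

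For the ranks, it suffices to approximate $f$ by invertibles in $G(X)$, self-adjoint ones if $f=f^*$. We may assume that $f$ is not invertible, so that some $f(x)$ is singular. Given $\varepsilon>0$, choose $j\geq n$ with $\|f(x_j)-f(x)\|<\varepsilon$, and then $m$ with $2^{m-1-j}\geq k$. Replacing the blocks $f(x_j)$ by $f(x)$, we obtain a scalar matrix $c$ with $\|c-c_{n,m}(f)\|<\varepsilon$ and $\dim\ker c\geq k$. Write $c=u\diag(0_k,d)v$ with $u,v$ unitary and $d$ real diagonal, taking $v=u^*$ if $f=f^*$. For small $s>0$, the element
$$
(1_k\oplus u)\left(\begin{pmatrix}f&s1_k\\ s1_k&0\end{pmatrix}\oplus(d+s)\right)(1_k\oplus v)
$$
is invertible, and it is self-adjoint if $f$ is. It tends to $\diag(f,c)$ as $s\to0$.
\end{proof}

\section{Counterexample}

In this section we construct $E_1$ and $E_2$, and verify the assertions of Theorem \ref{main} in turn.

\begin{notion}\label{block}
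{\bf (The building block)}
Let $W=W_2$, the real projective plane, and let $z$ be the identity function on $\T\subset W$. Consider the restriction extension and the Toeplitz extension
\begin{gather*}
0\to C_0(\mathbb{R}^2)\to C(W)\xrightarrow{\,r\,}C(\T)\to0,\\
0\to\mathcal{K}\to\mathcal{T}\xrightarrow{\,\sigma\,}C(\T)\to0.
\end{gather*}
The disk in $W$ is attached by a map of degree two. Hence the first index map sends $[z]$ to $2\omega$, where $\omega$ is a generator of $\K_0(C_0(\mathbb{R}^2))\cong\Z$. The second sends $[z]$ to $-[e]$, where $e\in\mathcal{K}$ is a projection of rank one. It follows that $\K_0(\mathcal{T})=\Z[1]$ and $\K_1(\mathcal{T})=0$. Set
$$
R=\{(f,t)\in C(W)\oplus\mathcal{T}:\ r(f)=\sigma(t)\},\qquad \pi(f,t)=f.
$$
Then $\pi:R\to C(W)$ is surjective with kernel $\mathcal{K}$.
\end{notion}

\begin{lemma}\label{calc}
With this notation:

{\rm (i)} $\K_1(C(W))=0$;

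{\rm (ii)} there is $\xi\in\K_1(C(W);\Z_2)$ with $r_*(\xi)=\rho_2[z]$;

{\rm (iii)} $[e]$ is divisible by $2$ in $\K_0(R)$.
\end{lemma}

\begin{proof}
The first index map is injective and $\K_1(C_0(\mathbb{R}^2))=0$, which gives (i). Its mod-$2$ version sends $\rho_2[z]$ to $\rho_2(2\omega)=0$, which gives (ii). By naturality, the index map of
$$0\to C_0(\mathbb{R}^2)\oplus\mathcal{K}\to R\to C(\T)\to0$$
sends $[z]$ to $(2\omega,-[e])$. Thus $[e]=2\omega$ in $\K_0(R)$.
\end{proof}

\begin{notion}\label{example}
{\bf (Counterexample)}
Put $A=G(W)$ and $B=G(\T)$. From now on, $x_n$ and $c_{n,m}$ refer to the system defining $A$. We have $\K_1(A)=0$ by Lemma \ref{calc}(i). Define unital homomorphisms $\gamma_1,\gamma_2:C(\T)\to B$ by
$$
\gamma_1(g)=g(1)1_B,\qquad \gamma_2=\text{the inclusion of stage $0$}.
$$
Scalar unitaries have trivial $\K_1$-class, so the connecting maps of $B$ are isomorphisms on $\K_1$. Hence $[\gamma_2(z)]$ generates $\K_1(B)\cong\Z$. For $i=1,2$, let
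$$
\psi_i:R\to B,\qquad \psi_i(f,t)=\gamma_i(r(f))=\gamma_i(\sigma(t)).
$$
For $n\geq0$, write
$$
B_n=M_{2^n}(B),\qquad F_n=M_{2^n}(R)\oplus B_0\oplus\cdots\oplus B_{n-1}.
$$
For $a\in M_{2^n}(R)$ and $x\in W$, let $a(x)$ be the scalar matrix $\pi(a)(x)$. Define unital embeddings $\phi_n^i:F_n\to F_{n+1}$ by
$$
\phi_n^i(a,b_0,\dots,b_{n-1})=\big(\diag(a,a(x_n)),\,b_0,\dots,b_{n-1},\,\psi_i(a)\big),
$$
and set
$$E_i=\varinjlim(F_n,\phi_n^i),\qquad i=1,2.$$
\end{notion}

\begin{notion}\label{ideals}
Both $\pi$ and $\psi_i$ vanish on $\mathcal{K}$. So $\phi_n^i$ embeds the ideal $M_{2^n}(\mathcal{K})$ of $F_n$ as the upper left corner of $M_{2^{n+1}}(\mathcal{K})$. In the limit we obtain an ideal $J\cong\mathcal{K}$ of $E_i$, in which $e$ still has rank one.

Each summand $B_m$ is left unchanged by the later connecting maps. It is therefore a unital ideal of $E_i$, and multiplication by its unit is a surjective homomorphism $q_m:E_i\to B_m$. Dividing $F_n$ by all these ideals leaves $M_{2^n}(C(W))$, with the connecting maps of $A$. We thus have an extension
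\begin{equation}\label{seq}
0\to J\oplus\bigoplus_{m\geq0}B_m\to E_i\xrightarrow{\,q_\infty\,}A\to0.
\end{equation}
\end{notion}

\begin{proposition}\label{regular}
Each $E_i$ is a unital algebra in $\mathcal{N}$ of stable rank one and real rank zero, and is not {\rm K}-pure.
\end{proposition}

\begin{proof}
The algebra $R$ is separable and of type I, and $B\in\mathcal{N}$. Hence $F_n\in\mathcal{N}$ and $E_i\in\mathcal{N}$.

By Lemma \ref{rank}, the ideal and the quotient in \eqref{seq} have stable rank one and real rank zero. The index map vanishes because $\K_1(A)=0$. Since $\K_1(\mathcal{K})=0$, the map $\K_0(\pi)$ is onto. By continuity so is $\K_0(q_\infty)$, and thus the exponential map vanishes too. Proposition \ref{ext} now gives both ranks.

Finally, $[e]$ generates $\K_0(J)\cong\Z$, while its image in $\K_0(E_i)$ is divisible by $2$ by Lemma \ref{calc}(iii). So $E_i$ is not K-pure.
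\end{proof}

\begin{proposition}\label{same}
There is an isomorphism of ordered scaled $\Lambda$-modules
$$
(\uK(E_1),\uK(E_1)_+,[1_{E_1}])\cong(\uK(E_2),\uK(E_2)_+,[1_{E_2}]).
$$
\end{proposition}

\begin{proof}
The unital inclusion $\mathbb{C}\to\mathcal{T}$ induces an isomorphism on $\K_*$, and hence on $\uK$, by \eqref{bock} and the five lemma. The maps $\gamma_1\sigma$ and $\gamma_2\sigma$ agree on $\mathbb{C}$, so $\uK(\gamma_1\sigma)=\uK(\gamma_2\sigma)$. Therefore $\uK(\psi_1)=\uK(\psi_2)$, and $\uK(\phi_n^1)=\uK(\phi_n^2)$ for every $n$. By Proposition \ref{cont}, the two invariants are limits of one and the same system.
\end{proof}

The next result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{different}
$E_1\ncong E_2$.
\end{theorem}

\begin{proof}
We first check that the maximal ideals of $E_i$ are exactly the ideals $\ker q_m$ with $0\leq m\leq\infty$. These are distinct, and they are maximal because $A$ and $B$ are simple. Conversely, let $q$ map $E_i$ onto a simple, necessarily unital, algebra. Then $q(J)=0$, because $J$ is simple and has no unit. If $q(B_m)\neq0$ for some $m$, then $q(1_{B_m})=1$ and $q$ factors through $q_m$. Otherwise $q$ factors through $q_\infty$.

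By \eqref{seq}, $J$ is thus the intersection of the maximal ideals of $E_i$, and it suffices to prove that $E_1/J\ncong E_2/J$. Consider the following property of a unital ${\rm C}^*$-algebra $D$, which is invariant under isomorphism:
\begin{itemize}
\item[$(*)$] each element of $\K_1(D;\Z_2)$ has image zero in $\K_1(D/M;\Z_2)$ for all but finitely many maximal ideals $M$.
\end{itemize}
The algebra $E_i/J$ is the limit of the algebras $M_{2^n}(C(W))\oplus B_0\oplus\cdots\oplus B_{n-1}$. For $n\leq m<\infty$, the map $E_i/J\to B_m$ induced by $q_m$ is given on stage $n$ by
\begin{equation}\label{fibre}
(f,b_0,\dots,b_{n-1})\mapsto\diag\big(\gamma_i(r(f)),\,c_{n,m}(f)\big).
\end{equation}

Let $i=1$. The range of \eqref{fibre} consists of scalar matrices, so this map is zero on $\K_1(-;\Z_2)$. Any element of $\K_1(E_1/J;\Z_2)$ comes from some stage $n$, and therefore vanishes in $B_m$ for all $m\geq n$. Hence $E_1/J$ satisfies $(*)$.

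Let $i=2$, and take the class $\xi$ of Lemma \ref{calc}(ii) at stage $0$. The scalar block $c_{0,m}$ again contributes zero. So for every $m<\infty$, the image of $\xi$ in $\K_1(B_m;\Z_2)\cong\K_1(B;\Z_2)$ is $\rho_2[\gamma_2(z)]$. This is nonzero by \eqref{bock}, since $[\gamma_2(z)]$ generates $\K_1(B)\cong\Z$. Hence $E_2/J$ does not satisfy $(*)$.
\end{proof}

\begin{remark}
The same argument yields continuum many pairwise non-isomorphic algebras with a common invariant. Build $B$ instead from the algebras $M_{3^n}(C(\T))$, using each point evaluation twice. The proof of Lemma \ref{rank} still applies, and $[\gamma_2(z)]$ still generates $\K_1(B)$. Now $(\K_0(B_m),[1])\cong(\Z[\frac13],2^m)$, so the algebras $B_m$ are pairwise non-isomorphic. None is isomorphic to $A$, as $\K_1(A)=0$.

For $S\subset\{0,1,2,\dots\}$, define $E_S$ by using $\phi_n^2$ for $n\in S$ and $\phi_n^1$ for $n\notin S$. Propositions \ref{regular} and \ref{same} hold for all these algebras, with the same proofs. An isomorphism $E_S\to E_{S'}$ must preserve $J$ and each $\ker q_m$. By \eqref{fibre}, the class $\xi$ of $E_S/J$ survives in $B_m$ for every $m\in S$, whereas an element of $\K_1(E_{S'}/J;\Z_2)$ survives for only finitely many $m\notin S'$. Thus $S\setminus S'$ is finite, and by symmetry so is $S'\setminus S$. Each isomorphism class therefore contains only countably many of the $E_S$.
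\end{remark}

\end{document}
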